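\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\mG}{\mathsf{G}}
\newcommand{\mV}{\mathsf{V}}
\newcommand{\mE}{\mathsf{E}}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\mw}{\mathsf{w}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\f}{\mathfrak{a}}
\newcommand{\h}{\widetilde{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Id}{Id}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\title[Eventually Markovian bi-Laplacians]{Eventually Markovian bi-Laplacians on graphs and networks: a short proof}
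\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gregorio and Mugnolo discovered that the semigroup generated by $-\frac{d^4}{dx^4}$ on a finite network may become Markovian after a transient time, depending on the conditions in the vertices. We derive their theorem from the inequalities $1+s\le e^s$ and $y(M-y)\le M^2/4$. The proof uses no compactness, spectral gap, ultracontractivity or duality, and it bounds the transient time explicitly. For the Friedrichs realization on a network of diameter $D$ and total length $L$ the bound is $D^2L^2/16$. The same argument applies to the discrete bi-Laplacian. We also correct the original statement about even cycles.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to explain by an elementary computation why solutions of the fourth-order parabolic equation
\[
\frac{\partial u}{\partial t}=-Au,\qquad A=\frac{d^4}{dx^4},
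\]
on a network can obey the maximum principle for large times, although they violate it for small times.

On Euclidean space, a local phenomenon of this kind was found by Gazzola and Grunau~\cite{GG08}. A general theory of eventually positive semigroups was then developed by Daners, Gl\"uck and Kennedy~\cite{DGK16a,DGK16b}. Gregorio and Mugnolo~\cite{GM20} brought this theory to networks. Their main finding is that some vertex conditions make $(e^{-tA})_{t\ge0}$ eventually Markovian, while others rule out even the weakest form of positivity.

Let us recall these conditions. On a finite connected network $\G$, write $\mE_\mv$ for the set of edges at a vertex $\mv$, $\ell_\me$ for the length of an edge $\me$, and $\partial_\nu$ for the exterior normal derivative. One always requires that
\begin{equation}\label{eq:common}
u\text{ is continuous on }\G\qquad\text{and}\qquad\sum_{\me\in\mE_\mv}\partial_\nu^3u_\me(\mv)=0\quad\text{for all }\mv.
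\end{equation}
In addition, one of the following is imposed for all $\mv$ and all $\me\in\mE_\mv$:
\begin{align}
&\partial_\nu u_\me(\mv)=0;\tag{F}\label{F}\\
&\textstyle\sum_{\me\in\mE_\mv}\partial_\nu u_\me(\mv)=0\ \text{ and $u''_\me(\mv)$ is independent of $\me$};\tag{CK}\label{CK}\\
&\textstyle\sum_{\me\in\mE_\mv}u''_\me(\mv)=0\ \text{ and $\partial_\nu u_\me(\mv)$ is independent of $\me$};\tag{DN1}\label{DN1}\\
&u''_\me(\mv)=0;\tag{DN2}\label{DN2}\\
&u''_\me(\mv)=\big(u'_\me(\ell_\me)-u'_\me(0)\big)/\ell_\me.\tag{KN}\label{KN}
\end{align}
In~\cite{GM20} the operators given by \eqref{F} and \eqref{KN} are called the Friedrichs and the Krein--von Neumann realization. The other three go back to Dekoninck and Nicaise~\cite{DN99,DN00}; \eqref{CK} gives the square of the Laplacian with continuity and Kirchhoff conditions.

We call a cycle with consecutive edges $\me_1,\dots,\me_k$ \emph{unbalanced} if $k$ is odd, or if $k$ is even and $\delta:=\sum_{j}(-1)^j\ell_{\me_j}\ne0$. The remaining terminology is recalled in Definition~\ref{def}.

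\begin{theorem}\label{thm:main}
Let $\G$ be a finite connected network of total length $L$ and diameter $D$.
\begin{enumerate}[(1)]
\item Under \eqref{F} or \eqref{CK}, the semigroup $(e^{-tA})_{t\ge0}$ is eventually irreducible and eventually Markovian. More precisely, $e^{-tA}$ is Markovian for all $t\ge D^2L^2/16$.
\item Under \eqref{DN2} or \eqref{KN}, it is not individually asymptotically positive.
\item Under \eqref{DN1}, it is eventually irreducible and eventually Markovian if $\G$ contains an unbalanced cycle. Otherwise it is not individually asymptotically positive.
\end{enumerate}
\end{theorem}

Apart from the explicit time, (1) and (2) are \cite[Prop.~6.5 and~6.10]{GM20}; we refer to the arXiv version throughout. Part (3) extends \cite[Prop.~6.6]{GM20} from cycles to all networks, and corrects it for even cycles with $\delta\ne0$, see Example~\ref{ex:cycle}.

The difficulty in (1) is to find one time that works for all initial data. This is not automatic, even for self-adjoint generators with compact resolvent~\cite{Dob26}. In~\cite{GM20} it is supplied by an abstract criterion that is still in use for fourth-order problems~\cite{CEM26}. The survey~\cite{Glu22} records two proofs of this criterion. The first, in \cite[Thm.~10.2.1]{Glu16}, rests on eigenvalue estimates and Hilbert--Schmidt operators. The second, by Daners and Gl\"uck~\cite{DG18}, is the simplest earlier proof we know. Reduced to what is needed on a network, it has five steps:
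\begin{enumerate}[(a)]
\item show that $\ker A$ consists of the constants;
\item obtain a spectral gap from compactness;
\item show that the semigroup is bounded from $L^2$ to $L^\infty$;
\item extend it by duality to a map from $L^1$ to $L^2$;
\item factor through $L^1\to L^2\to L^2\to L^\infty$ to get convergence in operator norm.
\end{enumerate}

We keep only (a). The integration by parts that identifies $\ker A$ also gives the inequality $(\max u-\min u)^2\le C(Au,u)$. Steps (b)--(e) are replaced by a single line: if $f\ge0$, $u=e^{-tA}f$ and $M=\max u$, then
\[
t(Au,u)\le\int(f-u)u=\int(M-u)(u-f)\le\int(M-u)u\le\frac{LM^2}{4}.
\]
Once $t\ge CL/4$, the oscillation of $u$ is therefore at most its maximum, which means that $u\ge0$. The theorem of Daners and Gl\"uck remains more general, since it covers non-self-adjoint semigroups on Banach lattices.

Some of our ingredients have a history in the second-order theory. Bounds on oscillation by energy underlie Kigami's resistance forms~\cite{Kig01}. Barlow, Coulhon and Kumagai~\cite{BCK05} combine them with the decay of energy to estimate heat kernels of random walks, where positivity is known beforehand. The Cauchy--Schwarz inequality along a shortest path is the usual source of diameter bounds for spectral gaps~\cite{Moh91,KKMM16}. We are not aware of an earlier use of the line displayed above to prove eventual positivity.

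Section~\ref{sec:harnack} contains this computation in full. We try it on discrete graphs in Section~\ref{sec:discrete}. In Section~\ref{sec:setting} we construct the operators on networks, and in Section~\ref{sec:pos} we prove Theorem~\ref{thm:main}. The Appendix recovers the abstract criterion for eventual Markovianity stated in~\cite{GM20}. The proof of Theorem~\ref{thm:main} takes for granted only the spectral theorem, the correspondence between closed forms and self-adjoint operators, and basic facts about Sobolev spaces on an interval.

\section{A Harnack inequality for large times}\label{sec:harnack}

Let $X$ be a measure space of total mass $|X|\in(0,\infty)$. For real $u\in L^\infty(X)$ we put $\osc u:=\sup u-\inf u$, with essential supremum and infimum. We write $\|\cdot\|$ for the norm of $L^2(X)$. An operator is \emph{real} if it commutes with complex conjugation, and \emph{positive} if it preserves the cone $L^2(X)_+$ of non-negative functions. It is \emph{Markovian} if it is positive, $L^\infty$-contractive and fixes $\one$; in particular it is then sub-Markovian.

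In this section $A$ is any real, self-adjoint, positive semidefinite operator on $L^2(X)$ with $A\one=0$. Thus $e^{-tA}$ is real and fixes $\one$, and the spectral bound of $-A$ is $0$.

\begin{defi}\label{def}
The semigroup $(e^{-tA})_{t\ge0}$ is called
\begin{itemize}
\item \emph{eventually Markovian} if $e^{-tA}$ is Markovian for all sufficiently large $t$;
\item \emph{eventually irreducible} if there is $t_1$ such that $\inf e^{-tA}f>0$ for all $t\ge t_1$ and all $f\in L^2(X)_+\setminus\{0\}$;
\item \emph{individually asymptotically positive} if, for each $f\in L^2(X)_+$, the distance from $e^{-tA}f$ to $L^2(X)_+$ tends to $0$ as $t\to\infty$.
\end{itemize}
\end{defi}

\begin{rem}\label{rem:markov}
It is well known that a real bounded operator $T$ on $L^2(X)$ with $T\one=\one$ is positive if and only if it is $L^\infty$-contractive. Indeed, if $T$ is positive and $|f|\le1$, then $\Real(e^{i\theta}Tf)=T\Real(e^{i\theta}f)\le1$ for all rational $\theta$, so $|Tf|\le1$. If $T$ is $L^\infty$-contractive and $0\le f\le1$, then $\|\one-Tf\|_\infty\le1$, so $Tf\ge0$; positivity follows by scaling and density.
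\end{rem}

\begin{prop}\label{prop:harnack}
Assume that there is $C>0$ such that every real $u\in\dom(A)$ is bounded and satisfies
\begin{equation}\label{eq:osc}
(\osc u)^2\le C\,(Au,u).
\end{equation}
Put $t_0:=C|X|/4$. Then
\begin{equation}\label{eq:harnack}
\inf e^{-tA}f\ge\Big(1-\sqrt{t_0/t}\Big)\sup e^{-tA}f\qquad\text{for all }t>0\text{ and }f\in L^2(X)_+.
\end{equation}
Moreover, $e^{-tA}$ is Markovian for all $t\ge t_0$, and $(e^{-tA})_{t\ge0}$ is eventually irreducible.
\end{prop}

\begin{proof}
Let $f\ge0$, $f\ne0$, and put $u:=e^{-tA}f\in\dom(A)$ and $M:=\sup u$. We have $\int u=(f,e^{-tA}\one)=\int f$, and in particular $M>0$.

Since $1+s\le e^s$, we have $se^{-2s}\le e^{-s}-e^{-2s}$. By the spectral theorem this gives $t(Au,u)\le(f,u)-(u,u)$. Hence
\begin{equation}\label{eq:chain}
t(Au,u)\le\int(f-u)u=\int(M-u)(u-f)\le\int(M-u)u\le\frac{|X|M^2}{4}.
\end{equation}
The equality holds because $\int(u-f)=0$. The last two steps use $(M-u)f\ge0$ and the inequality $(M-y)y\le M^2/4$, valid for all real $y$.

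Together with \eqref{eq:osc} this yields $M-\inf u\le M\sqrt{t_0/t}$, which is \eqref{eq:harnack}. Thus $\inf u\ge0$ for $t\ge t_0$ and $\inf u>0$ for $t>t_0$. Remark~\ref{rem:markov} completes the proof.
\end{proof}

\section{Bi-Laplacians on discrete graphs}\label{sec:discrete}

The discrete case is not needed for Theorem~\ref{thm:main}, but it shows how \eqref{eq:osc} is checked. Let $\mG$ be a finite connected simple graph with $V\ge2$ vertices and combinatorial diameter $D$. Its Laplacian $\mathcal L$ is the symmetric matrix with $(\mathcal Lu,u)=\sum_{\{\mv,\mw\}\in\mE}|u(\mv)-u(\mw)|^2$. Except for the explicit time, the following is \cite[Prop.~2.3, 6.1 and~6.7]{GM20}.

\begin{prop}
The semigroup $(e^{-t\mathcal L^2})_{t\ge0}$ is eventually irreducible, and $e^{-t\mathcal L^2}$ is Markovian for $t\ge D^2V^2/16$. It is positive (equivalently, $\ell^\infty$-contractive) for all $t\ge0$ if and only if $\mG$ is complete.
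\end{prop}

\begin{proof}
Let $u$ be real and $c:=\frac12(\max u+\min u)$, so that $|u-c|\le\frac12\osc u$. The Cauchy--Schwarz inequality along a shortest path from a minimum to a maximum point gives
\[
(\osc u)^2\le D\,(\mathcal Lu,u)=D\,(\mathcal Lu,u-c)\le\tfrac12D\sqrt V\,\|\mathcal Lu\|\osc u.
\]
So Proposition~\ref{prop:harnack} applies to $\mathcal L^2$ with $C=D^2V/4$.

For the last assertion we use Remark~\ref{rem:markov} and test positivity as in~\cite{GM20}. If $\mG$ is complete, then $\mathcal L=V(\Id-P)$, where $P$ takes the mean value, and $e^{-t\mathcal L^2}$ is a convex combination of $\Id$ and $P$. Otherwise there are vertices $\mv,\mw$ at distance two. Then $(\mathcal L^2)_{\mv\mw}>0$ is the number of their common neighbors, so $(e^{-t\mathcal L^2})_{\mv\mw}<0$ for small $t>0$.
\end{proof}

\section{Bi-Laplacians on networks: Setting and generation in $L^2$}\label{sec:setting}

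Let $\mG=(\mV,\mE)$ be as above, with $E$ edges. The network $\G$ arises by orienting each edge $\me$ and identifying it with $[0,\ell_\me]$. It carries the Lebesgue measure and the path metric. We put $L:=\sum_\me\ell_\me$, and from now on $D$ is the largest distance between two points of $\G$. Let $\h^k(\G):=\bigoplus_\me H^k(0,\ell_\me)$. For $j=1,3$, the normal derivative $\partial^j_\nu u_\me(\mv)$ is $-u_\me^{(j)}(0)$ at the initial endpoint of $\me$ and $u_\me^{(j)}(\ell_\me)$ at the terminal one.

The operator $A$ acts as $u\mapsto u''''$ on those $u\in\h^4(\G)$ that satisfy \eqref{eq:common} and one of the five conditions in the Introduction. It is independent of the orientation, it is real, and $A\one=0$. The next fact is standard, cf.~\cite[\S\S~3--4]{GM20}; we include the proof for completeness.

\begin{lemma}\label{lem:sa}
In all five cases, $A$ is self-adjoint and positive semidefinite.
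\end{lemma}

\begin{proof}
Index $\C^{2E}$ by the pairs $(\mv,\me)$ with $\me\in\mE_\mv$, and let $c_\mV$ be the subspace of vectors that depend on $\mv$ only. Let $m_\me(u):=(u'_\me(\ell_\me)-u'_\me(0))/\ell_\me$ be the mean of $u''_\me$. Define a subspace $Z$ and an operator $B$ as follows:
\[
\begin{array}{c|ccccc}
&\text{(F)}&\text{(CK)}&\text{(DN1)}&\text{(DN2)}&\text{(KN)}\\ \hline
Z&\{0\}&c_\mV^\perp&c_\mV&\C^{2E}&\C^{2E}\\
(Bu)_\me&u''_\me&u''_\me&u''_\me&u''_\me&u''_\me-m_\me(u)
\end{array}
\]
Each condition says that $\partial_\nu u\in Z$ and that the boundary values of $Bu$ lie in $Z^\perp$. Consider the densely defined, symmetric, non-negative form
\[
\f(u,h):=(Bu,Bh)=(Bu,h''),\qquad\dom(\f):=\{u\in\h^2(\G)\cap C(\G):\partial_\nu u\in Z\}.
\]
It is closed, because $\dom(\f)$ is closed in $\h^2(\G)$ and $\|u\|+\|Bu\|$ is an equivalent norm on that space. For $Bu=u''$ this equivalence is classical. For \eqref{KN}, choose $\varphi\in C_c^\infty(0,\ell_\me)$ with integral $1$; then $m_\me(u)=\int u_\me\varphi''-\int(Bu)_\me\varphi$, so $\|u\|+\|Bu\|$ controls $\|u''\|$.

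Testing with $h\in C_c^\infty(0,\ell_\me)$ shows that the operator associated with $\f$ is the fourth derivative on a subspace of $\h^4(\G)$. For $u\in\dom(\f)\cap\h^4(\G)$ and $h\in\dom(\f)$, two integrations by parts give
\[
\f(u,h)-(u'''',h)=\sum_{\mv\in\mV}\sum_{\me\in\mE_\mv}\Big((Bu)_\me(\mv)\,\overline{\partial_\nu h_\me(\mv)}-\partial^3_\nu u_\me(\mv)\,\overline{h(\mv)}\Big).
\]
The values $h(\mv)$ and the vector $\partial_\nu h\in Z$ can be prescribed freely. So the right-hand side vanishes for all $h$ exactly when $u\in\dom(A)$. Hence $A$ is the operator associated with $\f$.
\end{proof}

\begin{rem}
1) The form above is the one that defines the Krein--von Neumann realization in \cite[Exa.~4.6]{GM20}. The vertex condition displayed there has the opposite sign, $u''_\me(\mv)=-m_\me(u)$. That condition belongs to the closed form $\|u''\|^2+\sum_\me\ell_\me|m_\me(u)|^2$, and our proof of Theorem~\ref{thm:main}.(2) applies to it without change.

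2) A transient time is unavoidable. By the Beurling--Deny criterion~\cite[Chapter~2]{Ouh05}, positivity of $e^{-tA}$ for all $t\ge0$ would imply $|u|\in\dom(\f)$ for all real $u\in\dom(\f)$. This fails for any $u\in C_c^\infty(0,\ell_\me)$ with a simple zero.
\end{rem}

\section{Positivity and Markovianity on networks}\label{sec:pos}

\subsection{Eventually Markovian realizations}

If $g\in\h^1(\G)\cap C(\G)$ is real, the Cauchy--Schwarz inequality along a shortest path from a minimum to a maximum point gives
\begin{equation}\label{eq:path}
(\osc g)^2\le D\|g'\|^2.
\end{equation}
Under \eqref{F}, \eqref{CK} and \eqref{DN1} we have $(Au,u)=\|u''\|^2$. It remains to bound $\osc u$ by $\|u''\|$.

\begin{proof}[Proof of Theorem~\ref{thm:main}.(1)]
Let $u\in\dom(A)$ be real and $c:=\frac12(\max u+\min u)$. Under either condition, $u-c$ is continuous and its normal derivatives sum to zero in each vertex. So integration by parts produces no boundary terms, and
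\[
(\osc u)^2\le D\|u'\|^2=-D\int_\G(u-c)u''\le\tfrac12D\sqrt L\,\|u''\|\osc u.
\]
This is \eqref{eq:osc} with $C=D^2L/4$, and Proposition~\ref{prop:harnack} applies with $t_0=D^2L^2/16$.
\end{proof}

Under \eqref{DN1} a parity argument takes the place of integration by parts.

\begin{prop}\label{prop:cycle}
Impose \eqref{DN1}, and let $\me_1,\dots,\me_k$ be an unbalanced cycle in $\G$. Put $\kappa:=1$ if $k$ is odd and $\kappa:=1+L/|\delta|$ if $k$ is even. Then $(e^{-tA})_{t\ge0}$ is eventually irreducible, and $e^{-tA}$ is Markovian for all $t\ge\kappa^2D^3L/4$.
\end{prop}

\begin{proof}
Let $u\in\dom(A)$ be real and $g:=|u'|$. Then $g\in\h^1(\G)$ with $|g'|\le|u''|$, and $g$ is continuous on $\G$ by \eqref{DN1}. We claim that $\max g\le\kappa\osc g$.

This is clear if $g$ has a zero. Otherwise $u$ is strictly monotone on each edge. As we travel around the cycle, \eqref{DN1} reverses the slope of $u$ in every vertex, so $u$ alternately increases and decreases. Hence $k$ is even. Since $u$ returns to its initial value, $\sum_j(-1)^j\int_{\me_j}g=0$. Therefore
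\[
|\delta|\min g=\Big|\sum_{j=1}^k(-1)^j\int_{\me_j}(g-\min g)\Big|\le L\osc g,
\]
which proves the claim.

By \eqref{eq:path}, $\osc u\le D\max g\le\kappa D^{3/2}\|u''\|$. Apply Proposition~\ref{prop:harnack} with $C=\kappa^2D^3$.
\end{proof}

\subsection{Realizations without asymptotic positivity}

The negative assertions follow from a classical argument of Perron--Frobenius theory, cf.~\cite{Sch74}: a positive, mass-preserving operator that fixes $w$ also fixes $|w|$.

\begin{lemma}\label{lem:neg}
If $\ker A$ contains a real non-constant function $w$, then $(e^{-tA})_{t\ge0}$ is not individually asymptotically positive.
\end{lemma}

\begin{proof}
Since $w$ is continuous and $\G$ is connected, $w'(x_0)\ne0$ at some point $x_0$ inside an edge. After subtracting a constant we have $w(x_0)=0$. Then $|w|$ has a corner at $x_0$, so $|w|\notin\dom(A)$.

By the spectral theorem, $e^{-tA}$ converges strongly to the orthogonal projector $P$ onto $\ker A$. If the semigroup were individually asymptotically positive, $P$ would be positive, whence $P|w|\ge|Pw|=|w|$. Both sides have the same integral, because $P\one=\one$. Thus $|w|=P|w|\in\ker A$, a contradiction.
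\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.(2) and (3)]
Under \eqref{DN2} or \eqref{KN}, every continuous, edgewise affine function lies in $\ker A$. Its values in the vertices are arbitrary, so Lemma~\ref{lem:neg} yields (2).

The first half of (3) is Proposition~\ref{prop:cycle}. Suppose now that no cycle is unbalanced. Then $\mG$ is bipartite, and we orient all edges from the first vertex class to the second. Define a real continuous function $w$ on a spanning tree by requiring $w'_\me=1$. Every remaining edge closes a cycle along which the orientations alternate, so that the slopes $w_\me'=1$ produce the total increment $\pm\delta=0$. Hence $w$ extends continuously to $\G$ with $w'_\me=1$ on all edges. Its normal derivatives equal $-1$ on the first class and $1$ on the second, and $w''=0$. So $w\in\ker A$, and Lemma~\ref{lem:neg} applies.
\end{proof}

\begin{ex}\label{ex:cycle}
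Let $\G$ be a cycle with conditions \eqref{DN1}. For an odd number of edges the semigroup is eventually Markovian. For an even number of edges of equal length it is not individually asymptotically positive. Both facts agree with \cite[Prop.~6.6]{GM20}, where the second is however asserted for arbitrary lengths. For the lengths $1,1,1,2$ we have $\delta\ne0$, so the semigroup is eventually Markovian. The non-constant null function used there cannot be rescaled to this cycle: its slopes would have to be $s,-s,s,-s$, and continuity forces $s-s+s-2s=0$.
\end{ex}

\section{Appendix}

The computation \eqref{eq:chain} also proves the abstract criterion of Gl\"uck and Mugnolo \cite[Prop.~7.5]{GM20}, in which $\dom(A)$ need not consist of bounded functions. We make explicit the assumption that $A$ is real, which is used there tacitly.

\begin{prop}
Let $0<|X|<\infty$, and let $A$ be a real, self-adjoint, positive semidefinite operator on $L^2(X)$ with compact resolvent. Assume that $\ker A$ is spanned by $\one$ and that $\bigcap_n\dom(A^n)\hookrightarrow L^\infty(X)$. Then $(e^{-tA})_{t\ge0}$ is eventually irreducible and eventually Markovian.
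\end{prop}

\begin{proof}
By continuity of the embedding there are $k\ge1$ and $C_1>0$ such that
\[
\|u\|_\infty^2\le C_1\big(\|u\|^2+(A^ku,u)\big)\qquad\text{for all }u\in\textstyle\bigcap_n\dom(A^n).
\]
Since $0$ is an isolated eigenvalue, $(A^ku,u)$ controls $\|u\|^2$ whenever $u\perp\one$. Subtracting the mean from a real $u$, we obtain $(\osc u)^2\le C(A^ku,u)$ for some $C>0$.

Now repeat the proof of Proposition~\ref{prop:harnack} with $1+s^k/k!\le e^s$, $s\ge0$, in place of $1+s\le e^s$. The first term of \eqref{eq:chain} becomes $\frac{t^k}{k!}(A^ku,u)$ and the others are unchanged. Hence $\inf e^{-tA}f>0$ for all $f\in L^2(X)_+\setminus\{0\}$ as soon as $t^k>k!\,C|X|/4$, and Remark~\ref{rem:markov} applies.
\end{proof}

\end{document}
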